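# The sharp growth exponent for a priori bounds in superlinear elliptic inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sirakov proved a priori bounds for superlinear elliptic inequalities whose right-hand side grows at most like $s^r$, for $r<1+p^*/(\beta n_*)$. Here $p^*$ and $n_*$ are the optimal exponents in the weak Harnack inequality and the local maximum principle. We find the exact threshold for all dimensions, ellipticity constants and $\beta>0$. For $\beta\ge1$ it is determined by the singular homogeneous solution in a half-space. For $\beta<1$ it is determined by the fundamental solution, and it exceeds the known range even for the Laplacian. The bound holds under little-$o$ of the critical growth and fails under big-$O$.

## 1. Introduction

### 1.1. The problem and previous results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a domain, and let $T$ be a relatively open $C^{1,1}$ portion of $\partial\Omega$. Let $\Omega'$ be a bounded domain with $\overline{\Omega'}\subset\Omega\cup T$. We consider nonnegative $u\in C(\Omega\cup T)$ such that $u=0$ on $T$ and, with $v=\xi(u)$,

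$$-P[u]+b(x)|Du|\ge f(x,u)-h(x)\quad\text{in }\Omega,\tag{1}$$

$$-Q[v]-b(x)|Dv|\le g(x,v)+h(x)\quad\text{in }\Omega.\tag{2}$$

The operators $P,Q$ are uniformly elliptic. The standing assumptions are those of [S]:

- $0\le b,h\in L^q(\Omega)$ with $n<q<\infty$, and $f,g\ge0$ are Carathéodory functions.
- $f(x,s)/s\to\infty$ as $s\to\infty$, uniformly on a set $\omega\subset\Omega'$ of positive measure.
- $\xi$ is an increasing bijection of $[0,\infty)$, and $\xi(s)\le C(1+s^\beta)$ for some $\beta>0$.

A single equation corresponds to $\xi(s)=s$ and $\beta=1$. We ask which growth of $g$ guarantees

$$u\le C,\qquad \xi(u)\le C\operatorname{dist}(\cdot,T)\qquad\text{in }\Omega',\tag{3}$$

with $C$ independent of $u$.

The best results I know in this generality are Sirakov's [S, Theorems 1 and 2]. They extend work of Brezis–Turner [BT] and Quittner–Souplet [QS], and assume

$$g(x,s)\le a_0(1+s^r).\tag{4}$$

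For the Pucci operators $P=\mathcal M^-_{\lambda,\Lambda}$ and $Q=\mathcal M^+_{\lambda,\Lambda}$, Sirakov proves (3) when

$$r<1+\frac{p^*}{\beta n_*}.\tag{5}$$

Here $p^*$ is the optimal exponent in the global weak Harnack inequality, and $n_*\in[n/2,n]$ is the optimal integrability exponent in the local maximum principle. For divergence form operators with $W^{1,q}$ coefficients, his range is $r<1+\frac{2}{\beta(n-1)}$, or $r<1+\frac2{\beta(n-2)}$ if $\Omega'\Subset\Omega$. For the Laplacian and $\beta=1$, Souplet [So] showed that the bound fails when $r>\frac{n+1}{n-1}$.

The optimal exponent in the Aleksandrov–Bakelman–Pucci estimate was found in the plane by Astala–Iwaniec–Martin [AIM], and recently in higher dimensions by Chen–Trudinger–Wang [CTW]. To my knowledge, $p^*$ is still unknown when $\Lambda>\lambda$. We determine the threshold for (3) without using either exponent.

### 1.2. Main results

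We treat three classes of operators.

**(a)** $P[u]=F(D^2u)$ and $Q=\mathcal M^+_{\lambda,\Lambda}$. Here $F$ is convex or concave, positively $1$-homogeneous, and satisfies
$$\mathcal M^-_{\lambda,\Lambda}(X-Y)\le F(X)-F(Y)\le\mathcal M^+_{\lambda,\Lambda}(X-Y).$$

**(b)** $P[u]=\operatorname{tr}(A(x)D^2u)$, with $A$ uniformly elliptic and Hölder continuous, and $Q=\mathcal M^+_{\lambda,\Lambda}$.

**(c)** $P[u]=\operatorname{div}(A(x)Du)$ and $Q[v]=\operatorname{div}(\tilde A(x)Dv)$, with uniformly elliptic $A,\tilde A\in W^{1,q}$.

In (a) and (b), inequalities are understood in the $L^q$-viscosity sense [CCKS]. In (c) they are understood weakly, with $u,v\in H^1$. Theorem 1 of [S] concerns (a) with $F=\mathcal M^-_{\lambda,\Lambda}$, and Theorem 2 of [S] concerns (c).

In case (a), for each unit vector $\nu$ there is a unique $\alpha(F,\nu)>0$ such that $F(D^2\Psi)=0$ has a positive solution $\Psi_\nu$ in $\{x\cdot\nu>0\}$ that is homogeneous of degree $-\alpha(F,\nu)$ and vanishes on the boundary away from $0$. See [ASS2, Theorem 1], and [M] for Pucci operators. Define the *boundary exponent*
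$$\alpha_b=\max_{|\nu|=1}\alpha(F,\nu).$$

By [ASS1], the equation also has a fundamental solution $\Phi$ in $\mathbb R^n\setminus\{0\}$. We call its scaling exponent $\alpha_i>-1$ the *interior exponent*. If $\alpha_i\neq0$, then $\Phi$ is homogeneous of degree $-\alpha_i$ and $\alpha_i\Phi>0$. If $\alpha_i=0$, then $\Phi(tx)=\Phi(x)-\log t$.

In cases (b) and (c), set $\alpha_b=n-1$ and $\alpha_i=n-2$. For $F=\mathcal M^-_{\lambda,\Lambda}$ and $\kappa=\Lambda/\lambda$, one has [M, L]

$$\alpha_i=\kappa(n-1)-1,\qquad \kappa(n-1)\le\alpha_b\le\kappa n-1.\tag{6}$$

**Theorem 1.** *Let $P,Q$ be as in (a), (b) or (c). Assume one of the following:*

*(i) $\alpha=\alpha_b$;*

*(ii) $\alpha>0$, $\alpha\ge\alpha_i$, and either $\beta<1$ or $\Omega'\Subset\Omega$.*

*If $G(s)=\sup_x g(x,s)$ is locally bounded on $[0,\infty)$ and*

$$G(s)=o\big(s^{1+2/(\alpha\beta)}\big)\quad\text{as }s\to\infty,\tag{7}$$

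*then (3) holds.*

The little-$o$ cannot be replaced by big-$O$.

**Theorem 2.** *In each of the following cases, let $1<p<1+2/\alpha$ and take*
$$b=h=0,\qquad T=\partial\Omega,\qquad f=s^p,\qquad \xi(s)=(1+s)^\beta-1.$$
*Then, for some $a_0$, problem (1)–(2) with $g=a_0(1+s^{1+2/(\alpha\beta)})$ has a family of solutions that is unbounded in $L^\infty(\Omega)$.*

*(i) $F$ is any operator in (a), $\Omega$ is any bounded $C^{1,1}$ domain, $\alpha=\alpha_b$, and $\beta\ge1$. These solutions satisfy equations*
$$-F(D^2u_t)=u_t^p+a_t(x)u_t^{1+2/\alpha},\qquad 0\le a_t\le C.$$

*(ii) $F=\mathcal M^-_{\lambda,\Lambda}$, $\Omega=B_1$, $\alpha=\alpha_i>0$, and $\beta>0$. Here the values at the origin are unbounded.*

Taking $\lambda=\Lambda$ gives examples for the Laplacian. The two theorems therefore give the following classification.

**Corollary 3.** *In the setting of either Theorem 1 or Theorem 2 of [S], condition (4) implies (3) for all admissible data if and only if $r<r_c$, where*
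$$r_c=\begin{cases}1+\dfrac{2}{\beta\alpha_b},&\beta\ge1,\\[2mm] 1+\dfrac{2}{\beta\alpha_i},&\beta<1.\end{cases}$$
*If only $\Omega'\Subset\Omega$ is considered, the second formula applies for every $\beta$. Here $2/0=\infty$.*

### 1.3. Comparison with the known range

The half-space solution for $\mathcal M^-_{\lambda,\Lambda}$ is not in $L^{n/\alpha_b}$ near its pole, so $p^*\le n/\alpha_b$. Pucci's radial examples give $n_*\ge\max\{n/2,\ n\kappa/(\kappa+n-1)\}$; see [CTW]. Hence
$$\frac{2}{\alpha_b}\ \ge\ \max\Big\{1,\frac{2\kappa}{\kappa+n-1}\Big\}\,\frac{p^*}{n_*}.$$
Our range therefore always contains (5). Whatever the value of $p^*$, it is strictly larger if $\kappa>n-1$, and also if $\beta<1$. Here are two explicit consequences.

- For linear non-divergence equations with measurable coefficients and $\beta=1$, (6) gives the bound whenever $r<\frac{\kappa n+1}{\kappa n-1}$.
- For the Laplacian with $n=3$ and $\beta=1/2$, the range $r<3$ of [S] becomes the optimal range $r<5$. For $n=2$ and $\beta<1$, every $r$ is allowed.

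In case (c) with $\beta\ge1$ or $\Omega'\Subset\Omega$, the exponent in [S] was already optimal, and only the borderline condition (7) goes beyond it.

The numbers $1+2/\alpha_b$ and $1+2/\alpha_i$ are known as Liouville exponents for $-F(D^2u)\ge u^r$ [CL, AS, L]. To use such Liouville theorems in the blow-up method [GS], one needs matching lower and upper growth of the nonlinearity. Here $f$ may be barely superlinear, and may vanish outside $\omega$.

The proof replaces the $L^p$ estimate for supersolutions by a sharp Morrey estimate. Two classical ideas enter. One is comparison with homogeneous solutions on annuli, as in [CL, ASS2, L]. The other is the selection of points where a function doubles, as in the Krylov–Safonov Harnack inequality and in [PQS]. For $\beta<1$, an additional argument shows that $u$ and $\xi(u)$ cannot be large near $T$.

## 2. Preliminaries

Constants $c,C>0$ may depend on the data, but never on $u$. We omit the indices of $\mathcal M^\pm$ and write
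$$B_R^+(z)=\{x\in B_R(z):x_n>z_n\},\qquad B_R^+=B_R^+(0).$$

### 2.1. Barriers

Let $F_0$ be an operator independent of $x$. An *interior barrier of order $a>0$* is a function $\Psi\in C^2(\mathbb R^n\setminus\{0\})$, homogeneous of degree $-a$, with $F_0(D^2\Psi)\ge0$ and
$$c\le\Psi\le C,\qquad |D\Psi|+|D^2\Psi|\le C\qquad\text{on }|x|=1.$$
A *half-space barrier* is defined in the same way on $\{x\cdot\nu\ge0\}\setminus\{0\}$, with the first bound replaced by $c\,x\cdot\nu\le\Psi\le C\,x\cdot\nu$.

In case (a), normalize $\max_{|x|=1}\Psi_\nu=1$. Interior and boundary $C^{2,\gamma}$ estimates for convex or concave equations [CC, SS], the Harnack inequality and Hopf's lemma show that $\Psi_\nu$ is a half-space barrier.

If $F_1\le F_2$, then $\alpha(F_1,\nu)\ge\alpha(F_2,\nu)$. Otherwise, comparison of the corresponding solutions would give $\Psi_1\le\eta\Psi_2+\eta$ for every $\eta>0$. Thus $\alpha(F,\nu)$ lies between the exponents of $\mathcal M^+$ and $\mathcal M^-$, and the barrier constants are uniform in $\nu$. Compactness and uniqueness of the exponent show that $\alpha(F,\nu)$ is continuous in $\nu$. In particular, the maximum defining $\alpha_b$ is attained.

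If $\alpha>0$ and $\alpha\ge\alpha_i$, an interior barrier of order $\alpha$ is $|\Phi|^{\alpha/\alpha_i}$, or $e^{\alpha\Phi}$ when $\alpha_i=0$. Indeed, each is an increasing convex function of $\Phi$.

In cases (b) and (c), put $F(X,x)=\operatorname{tr}(A(x)X)$. Each frozen operator is the Laplacian in suitable linear coordinates. It therefore has barriers of the corresponding orders, with uniform constants.

### 2.2. Charts

Near a point of $\Omega$, we translate and dilate so as to work in $U=B_2$. Near a point of $T$, we also rotate and flatten the boundary by a map $(x',x_n)\mapsto(x',x_n-\varphi(x'))$, so as to work in $U=B_2^+$. We choose the charts so that $u,v\in C(\overline U)$.

Inequalities (1)–(2) keep their form, with modified $b$ and ellipticity constants. We keep the exact principal part of the transformed $P$, which is $F(J^TXJ,x)$, where $J$ is the Lipschitz Jacobian matrix of the flattening. Denote this operator again by $F(X,x)$. For some $0<\gamma\le1-n/q$,

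$$|F(X,x)-F(X,y)|\le C|x-y|^\gamma|X|.\tag{8}$$

Each frozen operator differs from an original one by a linear change of variables. Thus, uniformly in $z\in\overline U$, the operator $F(\cdot,z)$ has:

- a barrier in $\{x_n>0\}$ of some order $a\in[c,\alpha_b]$;
- an interior barrier of any fixed order $\alpha>0$ with $\alpha\ge\alpha_i$.

### 2.3. Standard estimates

A *supersolution* will mean a nonnegative solution of $-P[u]+b|Du|\ge-h$. A *subsolution with source $k\ge0$* will mean a solution of $-Q[w]-b|Dw|\le k$. In case (c), we also allow $P$ in place of $Q$. Write
$$\langle u\rangle_E=\Big(\frac1{|E|}\int_Eu^\varepsilon\Big)^{1/\varepsilon},$$
where $\varepsilon>0$ is fixed and sufficiently small.

We use the following known estimates for $R\le1$. Each $L^q$ norm is taken over the domain where the differential inequality holds.

**(E1) Maximum principle.** If $w$ is a subsolution in $E\subset B_R$, then
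$$\sup_Ew\le\sup_{\partial E}w^++CR^{2-n/q}\|k\|_q.$$

**(E2) Local maximum principle.** Let $E=B_R(x)$, or $E=B_R(x)\cap\{y_n>0\}$ with $x_n\ge0$. If $w$ is a subsolution in $E$, with $w\le0$ on the flat boundary when there is one, then
$$w(x)\le \frac C{|E|}\int_Ew^++CR^{2-n/q}\|k\|_q.$$

**(E3) Boundary Lipschitz estimate.** If $w$ is a subsolution in $B_R^+$ and $w\le0$ on the flat boundary, then
$$w(y)\le C\frac{y_n}R\Big(\sup_{B_R^+}w^++R^{2-n/q}\|k\|_q\Big)\qquad\text{in }B_{R/2}^+.$$

**(E4) Weak Harnack inequalities.** Supersolutions in $B_{3R}$ and in $B_{3R}^+$ satisfy, respectively,
$$\langle u\rangle_{B_R}\le C\Big(\inf_{B_R}u+\|h\|_q\Big),\qquad
\langle u\rangle_{B_R^+}\le C\Big(R\inf_{B_R^+}\frac u{y_n}+\|h\|_q\Big).$$

For (E1) and the interior estimates, see [KS] in the viscosity case and [GT, Chapter 8], [T] in the divergence case. The boundary estimates are rescaled forms of [S, Theorems 5 and 6], which come from [S1, S2].

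Superlinearity is used only through [S, Theorem 3]. By that theorem, nonnegative solutions of (1) are uniformly bounded in $L^\varepsilon$ on compact subsets of $\Omega\cup T$. It applies in (a) and (b) because $P\ge\mathcal M^-$. Thus, in each chart,

$$\langle u\rangle_U\le C.\tag{9}$$

*Remark.* In case (c), [S] does not assume continuity, but it follows from our other hypotheses. We have $g(x,v)\le C(1+u)^{2/\alpha}(1+v)$, and $(1+u)^{2/\alpha}$ is locally in $L^n$ by Sobolev's inequality, since $\alpha\ge n-2$. So $v$ is locally bounded up to $T$, by [S, Theorem 6]. The weak Harnack inequality then gives a lower semicontinuous representative of $u$ and an upper semicontinuous one of $v$, for which every point is a Lebesgue point. Hence $v=\xi(u)$ everywhere, and both functions are continuous. Continuity at $T$ follows from (E3).

## 3. A sharp Morrey estimate for supersolutions

The next lemma shows that the drift and the variation of the coefficients cause no loss in the exponent.

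**Lemma 4.** *Let $E_t$ denote either $B_t$ for all $t$, or $B_t^+$ for all $t$. Assume (8), and suppose that $F(\cdot,0)$ has a barrier $\Psi$ of order $a$ of the corresponding type. Every supersolution $u\in C(\overline{E_1})$ satisfies*
$$\langle u\rangle_{E_t}\le Ct^{-a}\big(\langle u\rangle_{E_1}+\|h\|_q\big),\qquad0<t\le1.$$
*The constant is uniform for $a$ in compact subsets of $(0,\infty)$.*

*Proof.* By homogeneity, assume $\langle u\rangle_{E_1}+\|h\|_q\le1$. Put
$$S_t=E_1\cap\partial B_t,\qquad m(t)=\inf_{S_t}\frac u\Psi,\qquad \sigma=\frac\gamma{a+2},\qquad\tau=a\sigma=\gamma-2\sigma.$$
Let $t\le t_0$, with $t_0$ so small that $R=t^{1-\sigma}\ge5t$. We claim that

$$m(s)+1\ge(1-Ct^\tau)(m(t)+1)\qquad\text{for }2t\le s\le4t.\tag{10}$$

Write $m=m(t)$, and consider $w=m\Psi-u$ in $\mathcal A=E_R\setminus\overline{B_t}$. By ellipticity, (8) and $F(D^2\Psi,0)\ge0$, the function $w$ is a subsolution with source
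$$k=h+Cm\big(b_1(x)|x|^{-a-1}+|x|^{\gamma-a-2}\big).$$
Here $b_1=b$ in cases (a) and (b), and $b_1=b+|DA|$ in case (c). The computation is valid in the viscosity sense because $\Psi$ is $C^2$.

Since $\gamma\le1-n/q$, we have $\|k\|_{L^q(\mathcal A)}\le1+Cm\,t^{\gamma-a-2+n/q}$. As $\tau<a$, it follows that

$$R^{2-n/q}\|k\|_{L^q(\mathcal A)}\le1+Cm(R/t)^2t^{\gamma-a}\le C(m+1)t^{\tau-a}.\tag{11}$$

We have $w\le0$ on $S_t$, and also on the flat boundary if there is one. On $S_R$, we have $w\le CmR^{-a}=Cm\,t^{\tau-a}$. Therefore (E1) gives

$$\sup_{\mathcal A}w\le C(m+1)t^{\tau-a}.\tag{12}$$

Let $y\in S_s$ with $2t\le s\le4t$. In the interior case, or if $y_n\ge t/4$, we have $\Psi(y)\ge ct^{-a}$. Hence

$$w(y)\le C(m+1)t^\tau\Psi(y).\tag{13}$$

In the remaining case, $B^+_{t/2}((y',0))\subset\mathcal A$. Estimates (E3), (11) and (12) give $w(y)\le C(m+1)t^{\tau-a-1}y_n$, which again implies (13). Dividing (13) by $\Psi(y)$ proves (10).

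Now let $t\le t_0/4$ and $s\in[t_0/2,t_0]$. Choose $j\ge0$ with $2^{j+1}t\le s\le2^{j+2}t$, and apply (10) along the radii $t,2t,\dots,2^jt,s$. The errors sum to at most $Ct_0^\tau$. After decreasing $t_0$, we get
$$m(t)+1\le2(m(s)+1).$$
Since $\langle u\rangle_{E_1}\le1$, there is a point of $\{t_0/2<|y|<t_0,\ y_n>t_0/4\}$ where $u\le C$. So $m(s)\le C$ for some such $s$, and hence $m(t)\le C$ for all $t\le t_0/4$.

By continuity, this gives $\inf_{B_t}u\le Ct^{-a}$ in the interior case, and $t\inf_{B_t^+}u/y_n\le Ct^{-a}$ in the half-space case. Estimate (E4) proves the lemma for $t\le t_0/4$. For larger $t$ it is immediate. ∎

In a chart, write $D_R(x)=B_R(x)\cap U$. We always require $x\in\overline U$, $R\le1$ and $B_R(x)\subset B_2$. Call $\alpha$ *admissible for $D_R(x)$* if either

- $\alpha=\alpha_b$; or
- $B_R(x)\subset U$, $\alpha>0$ and $\alpha\ge\alpha_i$.

**Proposition 5.** *If $u$ is a supersolution and $\alpha$ is admissible for $D_R(x)$, then*

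$$\langle u\rangle_{D_\rho(y)}\le C(R/\rho)^\alpha\big(1+\langle u\rangle_{D_R(x)}\big)\tag{14}$$

*for all $y\in\overline{D_{R/2}(x)}$ and $0<\rho\le R/8$.*

*Proof.* Rescaling a ball of radius at most $1$ to unit size does not increase $\|b_1\|_q$, $\|h\|_q$ or the constant in (8). So Lemma 4 applies uniformly at these scales. In the second admissible case, apply it in $B_{R/4}(y)$.

In the first case, put $z=y-\rho e_n$ if $B_\rho(y)\subset U$, and $z=(y',0)$ otherwise. Then
$$D_\rho(y)\subset B_{2\rho}^+(z)\subset B_{R/4}^+(z)\subset D_R(x).$$
Lemma 4 requires no boundary condition on $u$, so it applies in $B^+_{R/4}(z)$, with some order $a\le\alpha_b$. This gives (14). ∎

## 4. A nonlinear Harnack inequality

From now on, set
$$\theta=\frac1{\alpha\beta},\qquad r=1+2\theta.$$

**Proposition 6.** *Let $u,v$ satisfy (1)–(2) in a chart, with $g(\cdot,s)\le\eta s^r+K$ for some $\eta,K\ge0$. Let $\alpha$ be admissible for $D_R(x)$, and put $N=1+\langle u\rangle_{D_R(x)}$. There are constants $c_0,C_0>0$, independent of $\eta,K,R,x$ and $u$, such that*
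$$\eta R^2N^{2/\alpha}\le c_0\quad\Longrightarrow\quad v(x)\le C_0(N^\beta+K).$$

*Proof.* We will choose a large constant $\ell$, then $c_0$, and then $C_0$. Suppose that $y\in\overline{D_{R/2}(x)}$ and $M=v(y)\ge C_0(N^\beta+K)$. Put
$$\rho=\ell R\,(N^\beta/M)^\theta.$$
For large $C_0$, we have $\rho\le\ell C_0^{-\theta}R\le R/8$. We claim that

$$\sup_{D_\rho(y)}v>2M.\tag{15}$$

Suppose not. Then $w=v-M/2$ is a subsolution in $D_\rho(y)$ with source $k=\eta(2M)^r+K+h$, and it is negative on the flat boundary. Since $\rho^2M^{2\theta}=\ell^2R^2N^{2/\alpha}$,
$$\rho^{2-n/q}\|k\|_q\le C(\eta\rho^2M^r+K+1)\le C(\ell^2c_0+C_0^{-1})M.$$
Take $c_0$ small in terms of $\ell$, and $C_0$ large. Then (E2) gives
$$\frac M2\le CM\,\frac{|\{v>M/2\}\cap D_\rho(y)|}{|D_\rho(y)|}+\frac M4.$$
So $v>M/2$ on a fixed proportion of $D_\rho(y)$, independent of $\ell$. On this set $u\ge cM^{1/\beta}$, because $v\le C(1+u^\beta)$ and $M\ge C_0$ is large. By (14),
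$$cM^{1/\beta}\le\langle u\rangle_{D_\rho(y)}\le C(R/\rho)^\alpha N=C\ell^{-\alpha}M^{1/\beta}.$$
Here $c$ and $C$ do not depend on $\ell$. Choosing $\ell$ large gives a contradiction, which proves (15).

Suppose now that $v(x)>C_0(N^\beta+K)$. Starting from $x^0=x$, repeated use of (15) gives points with
$$v(x^j)\ge2^jv(x),\qquad|x^{j+1}-x^j|\le\ell C_0^{-\theta}2^{-j\theta}R.$$
For large $C_0$, these distances sum to less than $R/2$. The construction therefore continues indefinitely in $D_{R/2}(x)$. This contradicts $v\in C(\overline U)$. ∎

## 5. Proof of Theorem 1

### 5.1. Case (i), and interior points in case (ii)

Fix a chart, which is an interior chart in case (ii). For $x\in\overline U\cap B_1$, the exponent $\alpha$ is admissible for $D_1(x)$. By (9), $1+\langle u\rangle_{D_1(x)}\le N_0$, with $N_0$ independent of $x$ and $u$.

Take $\eta=c_0N_0^{-2/\alpha}$. By (7), there is $K$ such that $g(\cdot,s)\le\eta s^r+K$. Proposition 6 with $R=1$ gives
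$$v\le C_0(N_0^\beta+K)\qquad\text{in }\overline U\cap B_1.$$

### 5.2. Boundary points when $\beta<1$

The next proposition does not use superlinearity.

**Proposition 7.** *Let $\beta<1$, $\alpha>0$ and $\alpha\ge\alpha_i$. In a boundary chart, suppose that $g(\cdot,s)\le s^r+K$. There is $M_0$, independent of $u$, such that*
$$v(x)<M_0\qquad\text{whenever }|x'|\le\tfrac12,\quad0\le x_n\le M_0^{-\theta}.$$

*Proof.* We take $M_0$ large. In particular, we require $M_0^{-\theta}\le1/10$ and $M_0\ge K+1$. Call $x\in U$ *bad* if
$$v(x)\ge M_0\quad\text{and}\quad x_n\le v(x)^{-\theta}.$$
Let $x$ be bad, with $|x'|\le1$. Put $M=v(x)$, $\delta=x_n$ and $z=(x',0)$. We will find a nearby bad point at which $v=2M$.

*Step 1: a lower bound for $u$.* The exponent $\alpha$ is admissible for the interior ball $B_\delta(x)$. Put $N=1+\langle u\rangle_{B_\delta(x)}$. By Proposition 6 with $\eta=1$, either
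$$\delta^2N^{2/\alpha}>c_0\qquad\text{or}\qquad M\le C_0(N^\beta+K).$$
In the first case, $N\ge c\delta^{-\alpha}\ge cM^{1/\beta}$. In the second case, $N\ge cM^{1/\beta}$ as soon as $M_0\ge2C_0K$.

Since $B_\delta(x)\subset B^+_{2\delta}(z)$ and $B^+_{6\delta}(z)\subset U$, estimate (E4) gives, for large $M_0$,

$$u(y)\ge c_1M^{1/\beta}\,\frac{y_n}\delta\qquad\text{in }B_{2\delta}^+(z).\tag{16}$$

*Step 2: a new bad point.* Put $\rho=2^{-\theta}\delta\le(2M)^{-\theta}$, and suppose that $v\le2M$ in $B^+_\rho(z)$. Since $\rho^2(2M)^r\le2M$, estimate (E3) gives

$$v(x',t)\le CM\,\frac t\delta\qquad\text{for }0<t<\rho/2.\tag{17}$$

Take $t=\delta/(c_1M^{1/\beta})$, which is less than $\rho/2$ for large $M_0$. By (16), $u(x',t)\ge1$. Then (17) yields
$$0<\xi(1)\le v(x',t)\le CM^{1-1/\beta}.$$
As $\beta<1$, this is impossible for large $M_0$.

So $v>2M$ somewhere in $B_\rho^+(z)$. Since $v$ vanishes on the flat boundary, there is $\tilde x\in B^+_\rho(z)$ with $v(\tilde x)=2M$. This point is bad, because $\tilde x_n<\rho\le(2M)^{-\theta}$. Also $|\tilde x'-x'|\le M^{-\theta}$.

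*Step 3: iteration.* Enlarge $M_0$ so that $\sum_{j\ge0}(2^jM_0)^{-\theta}\le1/2$. A bad point with $|x'|\le1/2$ would generate an infinite sequence of bad points in $\{|x'|\le1\}$ along which $v\to\infty$. This contradicts $v\in C(\overline U)$.

Finally, suppose that $v(x)\ge M_0$ at a point of the stated region. Then $v(x',t)=M_0$ for some $0<t\le x_n\le M_0^{-\theta}$. The point $(x',t)$ is bad, which we have just excluded. ∎

### 5.3. Conclusion

By (7), the growth hypothesis of Proposition 7 holds in each boundary chart for some $K$. Thus, in every case of Theorem 1, each point of $\overline{\Omega'}$ has a relative neighbourhood in $\Omega\cup T$ on which $v\le C$. Both the neighbourhood and $C$ are independent of $u$.

By compactness, $v$ and $u=\xi^{-1}(v)$ are uniformly bounded in a relative neighbourhood of $\overline{\Omega'}$. There, $g(x,v)+h$ is uniformly bounded in $L^q$. Estimate (E3) now gives $v\le C\operatorname{dist}(\cdot,T)$ in $\Omega'$. ∎

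## 6. Proof of Theorem 2

Put $\delta=1+2/\alpha-p>0$, and define
$$\phi(s)=\int_0^s\big(1+(1+\tau)^{-\delta}\big)\,d\tau.$$
Then $1\le\phi'\le2$ and $\phi''(s)=-\delta(1+s)^{-1-\delta}$. Below, $t>0$ is small and all constants are independent of $t$.

### 6.1. Concentration at the boundary

Choose $\nu$ with $\alpha(F,\nu)=\alpha_b=\alpha$. Translate a minimum point of $x\cdot\nu$ on $\overline\Omega$ to the origin. Then $\Omega\subset\{x\cdot\nu>0\}$, and $\nu$ is the inner normal at $0$. For small $t$, the ball $\mathcal B_t=B_{t/2}(t\nu)$ lies in $\Omega$.

*A supersolution.* Let $\psi(x)=\Psi_\nu(x+t\nu)$. In $\overline\Omega$,
$$0<\psi\le|x+t\nu|^{-\alpha}\le t^{-\alpha}.$$
The gradient of $\Psi_\nu$ does not vanish on the closed unit hemisphere. This follows from Euler's identity in the open hemisphere and from Hopf's lemma on its boundary. So $|D\psi|\ge c|x+t\nu|^{-\alpha-1}$. Since $\Omega$ is bounded,

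$$|D\psi|^2\ge c(1+\psi)^{2+2/\alpha}\ \text{ in }\Omega,\qquad|D\psi|^2\ge ct^{-2\alpha-2}\ \text{ in }\mathcal B_t.\tag{18}$$

Set $\phi_t(s)=\phi(s)-t^\alpha s^2/4$ and $W=\phi_t(\psi)$. On $[0,t^{-\alpha}]$ we have $\phi_t'\ge1/2$ and $\phi_t''<0$. In particular, $0<W\le2\psi$. Using $F(D^2\psi)=0$, ellipticity and (18), we get
$$-F(D^2W)\ge\lambda\Big(\delta(1+\psi)^{-1-\delta}+\frac{t^\alpha}2\Big)|D\psi|^2\ge c_1W^p+c_1t^{-\alpha-2}\mathbf 1_{\mathcal B_t}.$$
Therefore $\bar u=c_1^{1/(p-1)}W$ satisfies
$$-F(D^2\bar u)\ge\bar u^p+c_2t^{-\alpha-2}\mathbf 1_{\mathcal B_t}.$$

*A solution.* Fix a nonzero $\chi\in C_c^\infty(B_{1/4})$ with $0\le\chi\le c_2$, and put $\chi_t(x)=t^{-\alpha-2}\chi(x/t-\nu)$. Starting from $u^{(0)}=0$, solve
$$-F(D^2u^{(j+1)})=(u^{(j)})^p+\chi_t\ \text{ in }\Omega,\qquad u^{(j+1)}=0\ \text{ on }\partial\Omega.$$
For convex or concave $F$, these problems are solvable with global $W^{2,s}$ estimates for all $n<s<\infty$ [W]. By comparison, the sequence is nondecreasing and bounded by $\bar u$. It therefore converges to a solution $u_t\in W^{2,s}(\Omega)$ of
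$$-F(D^2u_t)=u_t^p+\chi_t\ \text{ in }\Omega,\qquad u_t=0\ \text{ on }\partial\Omega.$$
By the strong maximum principle, $u_t>0$ in $\Omega$.

*Concentration.* Let $\zeta>0$ solve $-F(D^2\zeta)=\chi$ in $B_{1/2}$, with zero boundary values. Comparison in $\mathcal B_t$ gives $u_t(x)\ge t^{-\alpha}\zeta(x/t-\nu)$. Thus $u_t\ge ct^{-\alpha}$ on the support of $\chi_t$. It follows that $\max u_t\to\infty$ as $t\to0$, and that
$$0\le a_t:=\chi_t\,u_t^{-1-2/\alpha}\le C.$$
This gives the equation in Theorem 2(i), and hence (1).

Finally, $\xi(s)=(1+s)^\beta-1$ is convex for $\beta\ge1$. So $v_t=\xi(u_t)$ satisfies
$$-\mathcal M^+(D^2v_t)\le-\xi'(u_t)F(D^2u_t)\le C(1+u_t)^{\beta+2/\alpha}=C(1+v_t)^{1+2/(\alpha\beta)}.$$
This is (2), and proves (i).

### 6.2. Concentration in the interior

Now let $\alpha=\kappa(n-1)-1>0$. In $B_1$, put
$$\sigma=(t^2+|x|^2)^{1/2},\qquad\psi=\sigma^{-\alpha}.$$
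Let $L$ be the linear non-divergence operator whose coefficient matrix has eigenvalue $\lambda$ in the radial direction and $\Lambda$ in the tangential directions. Since $\Lambda(n-1)=\lambda(\alpha+1)$, direct computation gives
$$-L\psi=\lambda\alpha(\alpha+2)t^2\sigma^{-\alpha-4},\qquad|D\psi|^2=\alpha^2|x|^2\sigma^{-2\alpha-4}.$$
Using $\mathcal M^-\le L$ and $\sigma\le\sqrt2$, we obtain
$$\begin{aligned}
-\mathcal M^-(D^2\phi(\psi))&\ge-\phi'(\psi)L\psi+\lambda|\phi''(\psi)|\,|D\psi|^2\\
&\ge c(t^2+|x|^2)\sigma^{-\alpha-4+\alpha\delta}=c\psi^p\ge c_3\phi(\psi)^p.
\end{aligned}$$
The resulting inequality extends to $x=0$ by continuity. Therefore
$$u_t=c_3^{1/(p-1)}\Big(\phi(\psi)-\phi\big((1+t^2)^{-\alpha/2}\big)\Big)$$
is positive in $B_1$, vanishes on $\partial B_1$, and satisfies $-\mathcal M^-(D^2u_t)\ge u_t^p$. Moreover,
$$c\sigma^{-\alpha}\le1+u_t\le C\sigma^{-\alpha},\qquad|Du_t|\le C\sigma^{-\alpha-1},\qquad|D^2u_t|\le C\sigma^{-\alpha-2}.$$
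For every $\beta>0$, the function $v_t=(1+u_t)^\beta-1$ thus satisfies
$$|D^2v_t|\le C\sigma^{-\alpha\beta-2}\le C(1+v_t)^{1+2/(\alpha\beta)}.$$
This gives (2). Since $u_t(0)\to\infty$ as $t\to0$, part (ii) follows. ∎
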